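\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{A Short Proof of the Rate Region of the\\ Extended Gray--Wyner System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Li and El Gamal's characterization of the rate region of the extended Gray--Wyner system, in which two of the four decoders have complementary causal side information. The code is deterministic. Its common codebook is chosen greedily, and each private index names a point of a uniform grid that lies in an interval of an arithmetic code. One decoding rule serves all four decoders, and the error analysis consists of one inequality and the weak law of large numbers. The proof needs no covering lemma, no typicality lemmas, and no splitting or padding of the source sequence. As a by-product, we obtain a short proof of the rate region for noncausal side information, and show that four of its eleven inequalities can be dropped.
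\end{abstract}

\section{Introduction}

In the Gray--Wyner system~\cite{GW}, one encoder describes a pair of discrete memoryless sources $(X,Y)$ to two decoders through a common index and two private indices. Li and El Gamal~\cite{LE} added two decoders with complementary causal side information. They determined the rate region of the resulting extended Gray--Wyner (EGW) system, and showed that its extreme points include Wyner's common information, the K\"orner graph entropy and the privacy funnel.

The setting is as follows. The pairs $(X_i,Y_i)$, $i\in[1:n]$, are i.i.d.\ according to a pmf $p_{XY}$ on a finite alphabet. The encoder sees all of them and produces indices $M_j\in[1:2^{nR_j}]$, $j\in[0:4]$. Decoder $j\in[1:4]$ receives $(M_0,M_j)$. Decoders 1 and 2 have nothing else, and must output $X^n$ and $Y^n$, respectively. Decoder 3 must output each $X_i$ having seen only $Y^i$, and decoder 4 must output each $Y_i$ having seen only $X^i$. Let $P_e$ be the probability that some decoder outputs some symbol incorrectly. A rate tuple is achievable if there are codes with $P_e\to0$ as $n\to\infty$, and the rate region $\Rr$ is the closure of the set of such tuples.

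The contribution of this paper is a simpler achievability proof for $\Rr$. The proof in~\cite{LE} draws a random common codebook, applies the covering lemma, and serves decoders 1 and 2 by indexing conditionally typical sets. Such an index is of no use to decoder 3, which would need all of $Y^n$ to know which set is meant. A second scheme is therefore built for decoders 3 and 4. It splits the source into one subsequence for each pair of side information and codeword symbols, allots a rate to each subsequence, and pads each one to a typical sequence of fixed length. We replace all of this by two elementary facts.
\begin{itemize}
\item A half-open subinterval of $[0,1)$ of length at least $1/N$ contains a multiple of $1/N$. Applied to nested intervals, which can be built as the side information arrives, this gives all four private indices.
\item After $N$ sets have been picked greedily from a finite family, the uncovered part of every set in the family has probability at most $1/N$. This gives the common index.
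\end{itemize}

Both devices are classical, and what we add is their use for this network. The nested intervals are those of arithmetic coding, which originates with Elias; see~\cite{Rissanen,WNC}, and~\cite{HH} for the related interval algorithm. Greedy code construction goes back to Feinstein~\cite{Feinstein}, and greedy covering was analyzed by Johnson~\cite{Johnson} and Lov\'asz~\cite{Lovasz}. Saito, Yagi and Matsushima~\cite{SYM} apply the selection rule that we use to distortion balls. Our change of measure is the one in the textbook proof of the rate--distortion theorem~\cite[Ch.~9]{Gallager}. Among earlier treatments of causal side information, splitting into subsequences appears in Weissman and El Gamal~\cite{WE} and in Simeone and Permuter~\cite{SP}, and symbol-by-symbol prefix codes appear in Permuter, Kim and Weissman~\cite{PKW}. As pointed out in~\cite{LE}, decoders 3 and 4 by themselves form a special case of a lossy problem of Timo and Vellambi~\cite{TV}. A typicality-free proof for the Gray--Wyner system without side information is given in~\cite{SFRL}, but it rests on the strong functional representation lemma. None of these results is assumed here. Our converse is a condensed form of the standard one in~\cite{LE}.

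Section~\ref{sec:causal} states the rate region and proves achievability. Section~\ref{sec:noncausal}, which is not needed for the main theorem, applies the same code to noncausal side information. The remaining proofs are in the appendix.

\subsection{Notation}

Logarithms are to base 2. We write $X^i=(X_1,\ldots,X_i)$ and $[a:b]=[a,b]\cap\mathbb{Z}$, and let $N_j=\lfloor2^{nR_j}\rfloor$ be the number of values of $M_j$. Put $Z=(X,Y)$ and $\Zc=\Xc\times\Yc$. The \emph{target} $T_j$ and the \emph{side information} $S_j$ of decoder $j$ are the following functions of $Z$, where $\emptyset$ denotes a constant:
\[
(T_1,S_1)=(X,\emptyset),\quad (T_2,S_2)=(Y,\emptyset),\quad (T_3,S_3)=(X,Y),\quad (T_4,S_4)=(Y,X).
\]
Thus every decoder produces its estimate $\hat T_{ji}$ of $T_{ji}$ as a function of $(M_0,M_j,S_j^i)$. The pmf of a sequence is always the product pmf, e.g., $p(z^n|u^n)=\prod_i p_{Z|U}(z_i|u_i)$. A conditional pmf given an event of probability zero is chosen arbitrarily.

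\section{Rate Region of the EGW System}\label{sec:causal}

We prove the following theorem of Li and El Gamal~\cite[Theorem~1]{LE}.

\begin{thm}\label{thm:causal}
A tuple $(R_0,\ldots,R_4)$ belongs to $\Rr$ if and only if there is a conditional pmf $p_{U|XY}$ with $|\Uc|\le|\Xc|\cdot|\Yc|+2$ such that
\begin{align*}
R_0&\ge I(X,Y;U),\\
R_1&\ge H(X|U),\\
R_2&\ge H(Y|U),\\
R_3&\ge H(X|Y,U),\\
R_4&\ge H(Y|X,U).
\end{align*}
\end{thm}

In our notation these bounds read $R_0\ge I(Z;U)$ and $R_j\ge H(T_j|S_j,U)$, $j\in[1:4]$.

\begin{IEEEproof}
See Appendix~A for the converse and the cardinality bound. For achievability, since $\Rr$ is closed, we may assume that $R_0>r>I(Z;U)$ for some $r$, and that $R_j>H(T_j|S_j,U)$ for $j\in[1:4]$. For each $u^n\in\Uc^n$, let $\Bc(u^n)$ be the set of $z^n$ such that
\begin{equation}\label{eq:B}
p(z^n|u^n)\le2^{nr}p(z^n)\qquad\text{and}\qquad p(t_j^n|s_j^n,u^n)\ge1/N_j\quad\text{for all }j\in[1:4].
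\end{equation}

\noindent\emph{Codebook generation.} Choose $u^n(1),\ldots,u^n(N_0)$ in turn, each time maximizing the probability that $Z^n$ lies in $\Bc(u^n)$ and in none of the sets chosen before. Let $\Fc$ be the set of $z^n$ left uncovered at the end. Any given $u^n$ was available at every step, and would have newly covered at least $\Bc(u^n)\cap\Fc$. So each of the $N_0$ steps gained at least the probability of that set. The gains add up to at most 1, hence
\begin{equation}\label{eq:greedy}
\P\{Z^n\in\Bc(u^n)\cap\Fc\}\le1/N_0\qquad\text{for every }u^n.
\end{equation}
Next, for each $j$, define nested half-open intervals. Start from $[0,1)$ at $i=0$, and cut $J_j(t^{i-1}|s^{i-1},u^{i-1})$ into consecutive intervals $J_j(t^i|s^i,u^i)$, one for each value of $t_i$, in the proportions $p_{T_j|S_jU}(t_i|s_i,u_i)$. Then $J_j(t_j^n|s_j^n,u^n)$ has length $p(t_j^n|s_j^n,u^n)$.
\smallskip

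\noindent\emph{Encoding.} If $z^n\in\Fc$, send arbitrary indices. Otherwise pick $m_0$ with $z^n\in\Bc(u^n(m_0))$. By~\eqref{eq:B}, the interval $J_j(t_j^n|s_j^n,u^n(m_0))$ has length at least $1/N_j$, so it contains $(m_j-1)/N_j$ for some $m_j\in[1:N_j]$. Send $m_0,\ldots,m_4$.
\smallskip

\noindent\emph{Decoding.} At time $i$, decoder $j$ finds the unique $\hat t^{\,i}$ such that $(m_j-1)/N_j\in J_j(\hat t^{\,i}|s_j^i,u^i(m_0))$, and outputs its last symbol. This rule is causal. Since the intervals are nested, every output is correct when $z^n\notin\Fc$.
\smallskip

\noindent\emph{Analysis of the probability of error.} For the analysis only, draw $U^n$ from $Z^n$ through the memoryless channel $p_{U|Z}$. By the first condition in~\eqref{eq:B} and by~\eqref{eq:greedy},
\begin{align}
P_e\le\P\{Z^n\in\Fc\}
&\le\P\{Z^n\notin\Bc(U^n)\}+\sum_{u^n}p(u^n)\sum_{z^n\in\Bc(u^n)\cap\Fc}p(z^n|u^n)\nonumber\\
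&\le\P\{Z^n\notin\Bc(U^n)\}+2^{nr}/N_0.\label{eq:bound}
\end{align}
The second term tends to 0 because $r<R_0$. So does the first, because by the weak law of large numbers
\[
\frac1n\log\frac{p(Z^n|U^n)}{p(Z^n)}\to I(Z;U)<r
\qquad\text{and}\qquad
\frac1n\log\frac{1}{p(T_j^n|S_j^n,U^n)}\to H(T_j|S_j,U)<R_j
\]
in probability, while $(1/n)\log N_j\to R_j$.
\end{IEEEproof}
\smallskip

The bound~\eqref{eq:bound} holds at every blocklength. Its proof uses only that $T_j$ and $S_j$ are functions of $Z$, so it applies unchanged to any finite number of decoders whose targets and causal side information are known to the encoder.

\section{EGW System with Noncausal Side Information}\label{sec:noncausal}

Now let decoder 3 see all of $Y^n$, and decoder 4 all of $X^n$, before decoding, and denote the rate region by $\Rr'$. The achievability proof in~\cite[Theorem~2]{LE} time-shares between nine corner points, invokes the strong functional representation lemma for two of them, and ends with Fourier--Motzkin elimination. It turns out to be enough to take one code from Section~\ref{sec:causal} and hash its common index.

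\begin{thm}\label{thm:noncausal}
A nonnegative tuple $(R_0,\ldots,R_4)$ belongs to $\Rr'$ if and only if
\begin{gather}
R_0\ge I(X,Y;U),\qquad R_1\ge H(X|U),\qquad R_2\ge H(Y|U),\label{eq:gw}\\
R_0+R_3\ge H(X|Y),\qquad R_0+R_4\ge H(Y|X),\label{eq:cut1}\\
R_0+R_2+R_3\ge H(X,Y),\qquad R_0+R_1+R_4\ge H(X,Y)\label{eq:cut2}
\end{gather}
for some $p_{U|XY}$ with $|\Uc|\le|\Xc|\cdot|\Yc|+2$. The region is unchanged if $U$ must also satisfy
\begin{equation}\label{eq:extra}
H(X|U)\le R_3+\min\{R_2,H(Y)\},\qquad H(Y|U)\le R_4+\min\{R_1,H(X)\}.
\end{equation}
\end{thm}

Conditions \eqref{eq:gw}--\eqref{eq:extra} are the eleven inequalities of~\cite[Theorem~2]{LE}. Thus $\Rr'$ is described by the Gray--Wyner bounds and four cut-set bounds. Appendix~B contains the proof. The idea of binning the common index, with private indices refining the bin, is taken from~\cite{TD,SW}.

\appendix

\subsection{Proof of the converse of Theorem~\ref{thm:causal}}

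Take a sequence of codes with $P_e\to0$. Let $Q$ be uniform on $[1:n]$ and independent of $Z^n$, and put $Z=Z_Q$, $T_j=T_{jQ}$, $S_j=S_{jQ}$ and $U=(Q,M_0,Z^{Q-1})$. Then $Z\sim p_{XY}$, and $Z$ is independent of $(Q,Z^{Q-1})$. By the chain rule,
\begin{align*}
R_0&\ge\tfrac1nI(Z^n;M_0)=I(Z;M_0|Q,Z^{Q-1})=I(Z;U),\\
R_j&\ge\tfrac1nI(Z^n;M_j|M_0)=I(Z;M_j|U)\ge I(T_j;M_j|S_j,U)=H(T_j|S_j,U)-H(T_j|S_j,U,M_j).
\end{align*}
By causality, $\hat T_{jQ}$ is a function of $(S_j,U,M_j)$, and it differs from $T_j$ with probability at most $P_e$. Fano's inequality therefore gives $H(T_j|S_j,U,M_j)\to0$. So the five bounds hold up to an error that vanishes as $n\to\infty$, with a $U$ that depends on $n$.

To bound $|\Uc|$, we use the Fenchel--Eggleston--Carath\'eodory theorem~\cite[Theorem~18]{Eggleston}: every point in the convex hull of a compact connected subset of $\mathbb{R}^d$ is a convex combination of at most $d$ points of that subset. Map each pmf on $\Zc$ to the vector formed by $|\Zc|-1$ of its probabilities and its three entropies $H(X)$, $H(Y)$, $H(X,Y)$. The image is a compact connected subset of $\mathbb{R}^{|\Zc|+2}$. Applying the theorem to the average of the images of the pmfs $p_{Z|U}(\cdot|u)$, we can replace $U$ by a variable with at most $|\Zc|+2$ values while preserving $p_Z$, $H(X|U)$, $H(Y|U)$ and $H(X,Y|U)$. These determine all five bounds.

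Finally, the conditional pmfs $p_{U|Z}$ with $|\Uc|=|\Zc|+2$ form a compact set, on which the five bounds are continuous. The region described in Theorem~\ref{thm:causal} is therefore closed. Letting $n\to\infty$ shows that it contains every achievable tuple, and hence contains $\Rr$.

\subsection{Proof of Theorem~\ref{thm:noncausal}}

\noindent\emph{Converse.} The bounds for $R_0,R_1,R_2$ in Appendix~A involve only decoders 1 and 2, so they give~\eqref{eq:gw}, including the cardinality bound. With probability tending to 1, $(M_0,M_3,Y^n)$ determines $X^n$, and hence $(M_0,M_2,M_3)$ determines $(X^n,Y^n)$. Fano's inequality and symmetry give \eqref{eq:cut1} and~\eqref{eq:cut2}. The region is closed by the same compactness argument.

To obtain~\eqref{eq:extra}, append to $U$ the output of an erasure channel with input $Z$, choosing the erasure probability so that the new $U$ has $I(Z;U)=\min\{R_0,H(Z)\}$. This preserves~\eqref{eq:gw}, and by \eqref{eq:cut1} and~\eqref{eq:cut2},
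\[
H(X|U)\le H(Z|U)=\max\{H(Z)-R_0,\,0\}\le R_3+\min\{R_2,H(Y)\}.
\]
The bound on $H(Y|U)$ is symmetric. Reducing $|\Uc|$ as in Appendix~A changes none of these quantities.
\smallskip

\noindent\emph{Achievability.} Assume \eqref{eq:gw}--\eqref{eq:cut2}. Let $V=(U,X',Y')$, where $X'$ and $Y'$ are obtained by erasing $X$ and $Y$ with probabilities $a$ and $b$, independently of each other and of $(Z,U)$. Write $h_j=H(T_j|S_j,V)$. Then $h_3=aH(X|Y,U)$ and $h_4=bH(Y|X,U)$, so we can choose $a$ and $b$ such that
\[
h_3=\min\{R_3,H(X|Y,U)\},\qquad h_4=\min\{R_4,H(Y|X,U)\}.
\]
We claim that
\begin{equation}\label{eq:V}
R_j\ge h_j\qquad\text{and}\qquad R_0+R_j\ge I(Z;V|S_j)+h_j,\qquad j\in[1:4].
\end{equation}
The first inequality follows from~\eqref{eq:gw} for $j=1,2$, and from the choice of $a,b$ for $j=3,4$. The second is exactly~\eqref{eq:cut1} for $j=3,4$. For $j=1$, by \eqref{eq:gw} and~\eqref{eq:cut2},
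\[
I(Z;V)+H(X|V)=H(Z)-h_4=\max\{H(Z)-R_4,\ I(Z;U)+H(X|U)\}\le R_0+R_1,
\]
and $j=2$ is symmetric.

Fix $\epsilon>0$. Take the code of Section~\ref{sec:causal} for $V$, with common rate $I(Z;V)+\epsilon$ and private rates $h_j+\epsilon$, and call its indices $K_0,\ldots,K_4$. Each decoder can form a short list $\Lc_j$ of candidates for $K_0$. Let $\Lc_1$ and $\Lc_2$ contain all values of $K_0$. If $p(y^n)\le2^{-n(H(Y)-\epsilon)}$, let $\Lc_3(y^n)$ contain those $k_0$ for which decoder 2 outputs $y^n$ on input $(k_0,k_2)$ for some $k_2$. Otherwise let it be empty. Each pair $(k_0,k_2)$ produces only one $y^n$, so
\[
\E|\Lc_3(Y^n)|\le2^{n(I(Z;V)+h_2+2\epsilon)}\,2^{-n(H(Y)-\epsilon)}=2^{n(I(Z;V|Y)+3\epsilon)}.
\]
Define $\Lc_4(x^n)$ in the same way from decoder 1. Then $\E|\Lc_j|\le2^{n(I(Z;V|S_j)+3\epsilon)}$ for every $j$. Also $\P\{K_0\in\Lc_j\}\to1$, by the law of large numbers and the reliability of decoders 1 and 2.

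Label each value of $K_0$ with an independent string of fair random bits. Let $M_0$ be the first $\lceil nR_0\rceil$ bits of the label of $K_0$, and let $M_j$ consist of $K_j$ and the following $\lceil n(R_j-h_j+4\epsilon)\rceil$ bits of that label. By~\eqref{eq:V}, decoder $j$ receives at least $n(I(Z;V|S_j)+4\epsilon)$ bits of the label. By the union bound, some wrong member of $\Lc_j$ matches these bits with probability at most $2^{-n\epsilon}$. So with probability tending to 1, decoder $j$ identifies $K_0$ and then recovers $T_j^n$ from $(K_0,K_j,S_j^n)$. Some fixed choice of labels does at least as well as the average. Each rate used is at most $R_j+5\epsilon+o(1)$, and letting $\epsilon\to0$ completes the proof.

\end{document}
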